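\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\affn}{\widehat{\mathfrak{n}}}
\newcommand{\affs}{\widehat{\mathfrak{sl}}_2}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\che}{^{\vee}}
\newcommand{\inv}{^{-1}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cmu}{\check{\mu}}
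\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Zhu}{Zhu}

\theoremstyle{plain}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\numberwithin{equation}{section}

\title[Rationality of minimal series $W$-algebras]
{Rationality of minimal series $W$-algebras by reduction to $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Arakawa's theorem that the minimal series principal
$W$-algebras are rational and $C_2$-cofinite, and that their simple modules are
the minimal series representations. The main step shows that one polynomial in
one variable, known from the case of $\slt$, vanishes along each simple root in
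Zhu's algebra. This relation yields at once the $C_2$-cofiniteness, the
semisimplicity of Zhu's algebra and the upper bound on the set of simple modules.
The lower bound comes from Feigin--Frenkel duality.
\end{abstract}

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, $\W^k(\g)$ its principal $W$-algebra at
level $k$ \cite{FF90}, and $\W_k(\g)$ the simple quotient of $\W^k(\g)$. Write $h$,
$h\che$ and $r\che$ for the Coxeter number, the dual Coxeter number and the lacing
number of $\g$, and ${}^Lh\che$ for the dual Coxeter number of the Langlands dual
${}^L\g$. Suppose that $k+h\che=p/q$ with coprime $p,q\in\N$ and
\begin{equation}\label{eq:level}
\begin{cases}
p\geq h\che,\ q\geq h&\text{if }(q,r\che)=1,\\
p\geq h,\ q\geq r\che\,{}^Lh\che&\text{if }(q,r\che)=r\che.
\end{cases}
\end{equation}
To such a level Frenkel, Kac and Wakimoto \cite{FKW92} attached a finite family of
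simple $\W^k(\g)$-modules, the \emph{minimal series representations}. This paper
gives a new proof of the following theorem of Arakawa \cite{Ara15b}. A vertex
algebra is called \emph{rational} here if all its modules, graded or not, are
completely reducible.

\begin{MainTh}
For $k$ as in \eqref{eq:level}, the vertex operator algebra $\W_k(\g)$ is rational
and $C_2$-cofinite. Up to isomorphism, its simple modules are exactly the minimal
series representations of $\W^k(\g)$.
\end{MainTh}

The Virasoro case goes back to \cite{BFM,Wan93}. The general proof in
\cite{Ara15b} rests on four substantial results:
\begin{itemize}
\item the $C_2$-cofiniteness theorem of \cite{Ara15a};
\item the classification of highest weight modules over admissible affine vertex
algebras \cite{Ara16}, which depends in turn on two-sided BGG resolutions
\cite{Ara14} and on \cite{MF99};
\item the theorem, proved in \cite{Ara15b} by means of finite $W$-algebras, that
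Zhu's functor commutes with Drinfeld--Sokolov reduction;
\item the vanishing of self-extensions of admissible modules \cite{GK11}.
\end{itemize}
The later treatment of exceptional $W$-algebras by Arakawa and van Ekeren
\cite{AvE23}, completed by McRae \cite{McR21} with tensor categories, builds on the
same four results. Our proof uses none of them.

\smallskip
The argument runs as follows. Zhu's algebra of $\W^k(\g)$ is $\C[\h^*]^W$, where
$\h$ is a Cartan subalgebra and $W$ is the Weyl group. The maximal ideal $N$ of the
universal affine vertex algebra $V^k(\g)$ gives an ideal $\I$ of $\W^k(\g)$, and
hence a $W$-stable ideal $J$ of $\C[\h^*]$. For a root $\alpha$ write
$2(k+h\che)/(\alpha|\alpha)=p_\alpha/q_\alpha$ in lowest terms. We prove that for
each simple root $\alpha$
\begin{equation}\label{eq:intro}
\prod_{r=1}^{p_\alpha-1}\prod_{s=1}^{q_\alpha}
\Bigl(\alpha\che-r+s\frac{p_\alpha}{q_\alpha}\Bigr)\in J
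\end{equation}
(Theorem \ref{Th:relation}). This polynomial has simple roots, so Zhu's algebra of
$\W^k(\g)/\I$ is semisimple. Its leading term is a power of $\alpha\che$, which
gives $C_2$-cofiniteness. Its $W$-conjugates force each coroot to take its value in
a Virasoro Kac table, and this condition characterizes the minimal series.

The proof of \eqref{eq:intro} has two steps. First we transport the singular vector
of $\affs$ into $N$, by walking through alcoves and inverting a root vector at each
non-integral wall. Then we pass from $N$ to $\I$ by an induction on conformal
weight, applied to a single matrix coefficient. The same wall-crossing, performed
for $\g$ and for ${}^L\g$, shows that every minimal series representation occurs.

Apart from generalities on vertex algebras and on the BRST complex, we quote four
results: the Kac--Wakimoto description of $N$ (Theorem \ref{Th:KW}), the
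Adamovi\'c--Milas computation for $\slt$ (Theorem \ref{Th:AM}), Feigin--Frenkel
duality (Theorem \ref{Th:FF}), and the description of Verma and simple modules
of the universal algebra $\W^k(\g)$ (Theorem \ref{Th:minus}). The last two hold at
every non-critical level. The last one is used only for the linkage principle, in
the same way as in \cite{Ara15b}.

\smallskip
Several ideas are borrowed. Reduction to $\slt$ by semi-infinite cohomology is the
method of \cite{Ara15a,Ara16}, and Proposition \ref{Pro:restriction} is a special
case of the restriction theorem of \cite{Ara14}; what is different here is its
proof. The localization of Section \ref{sec:walls} is the twisting functor of
\cite{Ark04}, see also \cite{Mat00}. The last assertion of Lemma \ref{Lem:wall} is
a form of the affine Duflo--Joseph lemma of \cite{Ara16}. Dhillon \cite{Dhi21} used
twisting functors in a related way to compute reductions of admissible modules.
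Lemma \ref{Lem:lift} is the standard construction of cocycles of \cite{dBT94,FBZ04},
applied to a Weyl module (compare \cite{AF19}). Proposition \ref{Pro:transfer}
takes the place of the commutation theorem of \cite{Ara15b}.

\smallskip
Section \ref{sec:Kac} describes the minimal series by Kac tables. Sections
\ref{sec:walls} and \ref{sec:sl2} concern affine Lie algebras only. Section
\ref{sec:W} collects the facts on $W$-algebras that we need, and Section
\ref{sec:relation} proves \eqref{eq:intro}. Main Theorem is proved in Section
\ref{sec:proof}.

\smallskip
\noindent{\em Notation.}
We fix $\g=\n_-\oplus\h\oplus\n$ and put $\bb_-=\n_-\oplus\h$. The roots, positive
roots, weights and coweights form the sets $\Delta$, $\Delta_+$, $P$, $P\che$, and
$e_\gamma$ is a root vector for $\gamma\in\Delta$. As usual $\rho$ and $\rho\che$
are the half sums of positive roots and coroots, and
$\hgt\gamma=\bra\gamma,\rho\che\ket$. We identify $\h$ with $\h^*$ by the invariant
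form for which long roots have square length $2$. We write
$\affg=\g[t,t\inv]\oplus\C K$, $\kappa=k+h\che$ and $\N=\{1,2,\dots\}$.

\section{Minimal series and Kac tables}\label{sec:Kac}
For $\alpha\in\Delta$ put
$\kappa_\alpha=2\kappa/(\alpha|\alpha)=p_\alpha/q_\alpha$, in lowest terms, and set
\begin{align*}
P_\kappa&=\{\mu\in P\mid 0<\bra\mu,\alpha\che\ket<p_\alpha
\text{ for all }\alpha\in\Delta_+\},\\
P\che_\kappa&=\{\cmu\in P\che\mid 0<\bra\alpha,\cmu\ket<q_\alpha
\text{ for all }\alpha\in\Delta_+\}.
\end{align*}
The maximum of $\bra\rho,\alpha\che\ket+1$ is $h\che$ on long roots and $h$ on short
roots. The maximum of $\hgt\alpha+1$ is $h$ on long roots and ${}^Lh\che$ on short
roots. Since $h\che\leq h\leq r\che h\che$, and likewise for ${}^L\g$, condition
\eqref{eq:level} implies
\begin{equation}\label{eq:level2}
\rho\in P_\kappa,\qquad \rho\che\in P\che_\kappa.
\end{equation}
From now on we assume only that $\kappa$ is a positive rational number satisfying
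\eqref{eq:level2}. Passing to ${}^L\g$ and ${}^L\kappa=1/(r\che\kappa)$ exchanges
$p_\alpha$ with $q_\alpha$ and $P_\kappa$ with $P\che_\kappa$, so it preserves this
assumption.

For $\lam\in\h^*$ and a real root $\beta=\alpha+n\delta$ of $\affg$ put
\[
\lam[\beta]=\bra\lam+\kappa\Lam_0,\beta\che\ket=\bra\lam,\alpha\che\ket+n\kappa_\alpha,
\]
and call $\beta$ \emph{integral} for $\lam$ if $\lam[\beta]\in\Z$. For $\lam\in P$
this means that $q_\alpha$ divides $n$. The weight $\lam-\rho+k\Lam_0$ is
\emph{regular dominant} if $\lam[\beta]>0$ for all positive integral $\beta$. It is
\emph{admissible} if moreover the integral roots span the same space as all real
roots. By \eqref{eq:level2}, $k\Lam_0$ is admissible.

The minimal series representations are the modules $\bL(\nu)$ of Section
\ref{sec:W} for which $\nu-\rho+k\Lam_0$ is admissible, its integral root system is
isomorphic to that of $k\Lam_0$, and no element of $\Delta$ is integral
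\cite{FKW92,Ara15b}. Let $\K\subset\h^*$ be the set of these $\nu$. Define the
\emph{Kac table}
\[
\K_\alpha=\{r-s\kappa_\alpha\mid r,s\in\Z,\ 0<r<p_\alpha,\ 0<s<q_\alpha\}.
\]
It contains no integer, and $\K_\alpha=-\K_\alpha$.

\begin{Lem}\label{Lem:Kac}
The following conditions on $\nu\in\h^*$ are equivalent.
\begin{enumerate}
\item $\nu\in\K$.
\item $\bra\nu,\alpha\che\ket\in\K_\alpha$ for all $\alpha\in\Delta$.
\item $\nu$ is $W$-conjugate to $\mu-\kappa\cmu$ for some $\mu\in P_\kappa$ and
$\cmu\in P\che_\kappa$.
\end{enumerate}
\end{Lem}
\begin{proof}
Assume (1). Isomorphic affine root systems have the same number of classes modulo
$\delta$, so every $\alpha\in\Delta$ is the finite part of an integral root. Hence
$\bra\nu,\alpha\che\ket=r-s\kappa_\alpha$ with $r\in\Z$ and $0<s<q_\alpha$.
Dominance for $\alpha+s\delta$ and $-\alpha+(q_\alpha-s)\delta$ gives
$0<r<p_\alpha$. This proves (2).

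Assume (2). Applying it to the simple roots, we can write $\nu=\mu-\kappa\cmu$ with
$\mu\in P$ and $\cmu\in P\che$. Choose $|\cmu|$ minimal, and conjugate by $W$ to
make $\cmu$ dominant. The pair $(\mu-p_\alpha\alpha,\cmu-q_\alpha\alpha\che)$
represents the same $\nu$, so $0\leq\bra\alpha,\cmu\ket\leq q_\alpha$ for
$\alpha\in\Delta_+$. Now
$\bra\mu,\alpha\che\ket-\bra\alpha,\cmu\ket\kappa_\alpha=r-s\kappa_\alpha\in\K_\alpha$
forces $\bra\alpha,\cmu\ket=s$ and $\bra\mu,\alpha\che\ket=r$. This proves (3).

Assume (3). Then (2) is clear. It shows that no element of $\Delta$ is integral and
that $\nu[\alpha+n\delta]=r+(n-s)\kappa_\alpha$ is positive whenever it is an
integer and $n\geq0$. The integral root system is conjugate to that of $k\Lam_0$
under $W\ltimes P\che$. This proves (1).
\end{proof}

\section{Crossing walls}\label{sec:walls}
Lemma \ref{Lem:wall} below holds at any non-critical level, and we shall apply it
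to $\slt$ as well as to $\g$. Let $N$ be the maximal ideal of $V^k(\g)$, so that
$V^k(\g)/N=L(k\Lam_0)$. Let $\mathfrak N$ be the span of the modes $a_{(n)}$ with
$a\in N$, $n\in\Z$. It is stable under $\ad\affg$. A smooth $\affg$-module of level
$k$ is an $L(k\Lam_0)$-module if and only if $\mathfrak N$ annihilates it.

Regard a real root $\alpha+n\delta$ as the function $x\mapsto(\alpha|x)+n$ on
$\h_{\mathbb R}$. The zero sets of these functions cut $\h_{\mathbb R}$ into
alcoves; let $A_0$ be the fundamental one. For an alcove $A$, let $\affn_A$ be
spanned by $t\h[t]$ and the root vectors of the real roots that are positive on $A$.
Put $\rho_A=\rho+h\che\Lam_0-\sum\beta$, where the sum is over the real roots
positive on $A_0$ and negative on $A$. For $\lam\in\h^*$, let $M_A(\lam)$ be the
Verma module with highest weight $\lam+\kappa\Lam_0-\rho_A$ relative to $\affn_A$,
and let $L_A(\lam)$ be its simple quotient. These are twists of the usual highest
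weight modules by the affine Weyl group, and $L_{A_0}(\rho)=L(k\Lam_0)$. Spectral
flow by $\xi\in P\che$ preserves the class of $L(k\Lam_0)$-modules \cite{Li97} and
acts by
\begin{equation}\label{eq:flow}
L_A(\lam)\longmapsto L_{A+\xi}(\lam+\kappa\xi).
\end{equation}

Let $A$ and $A'$ be adjacent alcoves, and let $\beta$ be the root that is positive
on $A$ and negative on $A'$. Then $\rho_{A'}=\rho_A-\beta$. Let $e,\beta\che,f$ be
the $\slt$-triple of $\beta$. Since $\ad f$ is locally nilpotent on $U(\affg)$, any
$\affg$-module $Y$ has an Ore localization $Y[f\inv]$. On it we have, for $n\in\Z$
and $u\in U(\affg)$,
\begin{equation}\label{eq:Ore}
f^nu=\sum_{j\geq0}\binom nj(\ad f)^j(u)f^{n-j},\qquad
uf^n=\sum_{j\geq0}(-1)^j\binom njf^{n-j}(\ad f)^j(u).
\end{equation}
The second formula shows that $Y[f\inv]$ is smooth if $Y$ is.

Call $Y$ \emph{$\beta$-generic} if $e$ is locally nilpotent on $Y$ and $\beta\che$
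is diagonalizable with no integer eigenvalue. This property passes to subquotients.
Such a module is a direct sum of simple Verma modules for the triple, so
$Y=\bigoplus_{n\geq0}f^nY^e$ with $Y^e=\ker e$. In particular $f$ is injective, and
\[
T_\beta Y=Y[f\inv]/Y
\]
is an exact functor on $\beta$-generic modules.

\begin{Lem}\label{Lem:wall}
\begin{enumerate}
\item The operator $f$ is locally nilpotent on $L_A(\lam)$ if and only if
$\lam[\beta]\in\N$. In that case $L_A(\lam)\cong L_{A'}(s_\beta\lam)$, where
$s_\beta\lam$ is the finite part of $s_\beta(\lam+\kappa\Lam_0)$.
\item If $\lam[\beta]\notin\Z$, then $L_A(\lam)$ is $\beta$-generic and
$T_\beta L_A(\lam)\cong L_{A'}(\lam)$. If in addition $L_A(\lam)$ is an
$L(k\Lam_0)$-module, then so is $L_{A'}(\lam)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $X=L_A(\lam)$, with highest weight vector $v$. The eigenvalue of $\beta\che$ on
$v$ is $\lam[\beta]-1$. So (1) is the usual integrability criterion, the highest
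weight vector for $A'$ being $f^{\lam[\beta]-1}v$.

In (2), genericity is clear. The algebra $\affn_A\cap\affn_{A'}$ is stable under
$\ad f$, so it kills $f\inv v$ by \eqref{eq:Ore}. Thus $f\inv v$ gives a highest
weight vector of $T_\beta X$ for $A'$, of weight $\lam+\kappa\Lam_0-\rho_{A'}$.

To see that $T_\beta X$ is simple, let $X\subsetneq Z\subset X[f\inv]$ be a
submodule. It contains $f\inv y$ for some nonzero $y\in X^e$ with $\beta\che y=cy$.
Since $ef^{-n}y=-n(c+n+1)f^{-n-1}y$ and $c\notin\Z$, it contains every $f^{-n}y$. By
\eqref{eq:Ore}, the set $\{x\in X\mid f^{-n}x\in Z\text{ for all }n\}$ is a
submodule of $X$. It contains $y$, so it equals $X$, and $Z=X[f\inv]$.

Finally, suppose that $\mathfrak NX=0$. The operator $\ad f$ is locally nilpotent on
$\mathfrak N$, because it shifts the $\h$-weight of $a\in N$ by a fixed root without
raising its conformal weight. So the first formula of \eqref{eq:Ore} holds for
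$u\in\mathfrak N$ and $n\geq0$. For $y\in X[f\inv]$ and large $n$ it gives
$f^nuy=0$, whence $uy=0$.
\end{proof}

Since $k\Lam_0$ is admissible, we have the following.
\begin{Th}[\cite{KW88}]\label{Th:KW}
The ideal $N$ is generated as a $\affg$-module by a singular vector.
\end{Th}

\section{Restriction to $\slt$}\label{sec:sl2}
Fix a simple root $\alpha$, and let $\slt\subset\g$ be the corresponding subalgebra.
Let $\m$ be the span of the $e_\gamma$ with $\gamma\in\Delta_+\setminus\{\alpha\}$.

For $\mathfrak a=\n$ or $\m$, let $\F_{\mathfrak a}$ be the vertex superalgebra
generated by odd fields $\psi_\gamma,\psi^*_\gamma$, indexed by the roots of
$\mathfrak a$, with $\psi_\gamma(z)\psi^*_{\gamma'}(w)\sim\delta_{\gamma\gamma'}/(z-w)$.
These fields have $\h$-weights $\gamma,-\gamma$, conformal weights $1,0$ and
cohomological degrees $-1,1$. For a smooth $\affg$-module $X$ of level $k$, the
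semi-infinite cohomology of $\mathfrak a[t,t\inv]$ is computed by
$X\otimes\F_{\mathfrak a}$, with differential the residue $Q_{\mathfrak a}$ of
\[
\sum_\gamma e_\gamma(z)\psi^*_\gamma(z)-\frac12\sum_{\gamma,\gamma',\gamma''}
c_{\gamma\gamma'}^{\gamma''}\psi^*_\gamma(z)\psi^*_{\gamma'}(z)\psi_{\gamma''}(z).
\]
Here the $c_{\gamma\gamma'}^{\gamma''}$ are the structure constants of
$\mathfrak a$. For $x\in\g$, let $c_{x\gamma}^{\gamma'}$ be the coefficient of
$e_{\gamma'}$ in $[x,e_\gamma]$, and put
\[
\hat x(z)=x(z)+\sum_{\gamma,\gamma'}c_{x\gamma}^{\gamma'}
:\!\psi_{\gamma'}(z)\psi^*_\gamma(z)\!:.
\]

In this section $\mathfrak a=\m$, and $H(X)$ is the total cohomology of
$(X\otimes\F_\m,Q_\m)$. For a root $\gamma$ of $\m$ we have
$\hat e_\gamma(z)=[Q_\m,\psi_\gamma(z)]$. The fields $\hat x(z)$ with $x\in\slt$
commute with $Q_\m$ and define an action of $\affs$ of level $\kappa_\alpha-2$.
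Indeed, $X$ contributes $2k/(\alpha|\alpha)$ to the level, and $\F_\m$ contributes
$\frac12\operatorname{tr}_\m(\ad\alpha\che)^2=2h\che/(\alpha|\alpha)-2$.

If $x$ is a root vector of $\slt+\m$, then the fermionic part of each mode of
$\hat x$ is locally nilpotent on $\F_\m$. This is because, by the exclusion
principle, the $\h$-weights of $\F_\m$ in conformal weight $d$ have size
$O(\sqrt d)$.

By \eqref{eq:level2} we have $p_\alpha\geq2$, so the following applies.

\begin{Th}[{\cite[\S3]{AM95}}]\label{Th:AM}
The module $V^{\kappa_\alpha-2}(\slt)$ has a singular vector $u$ of weight
$(p_\alpha-1)\alpha$ and conformal weight $d_\alpha=(p_\alpha-1)q_\alpha$. The space
$U(\slt)u$ contains a vector $u_0$ of weight zero whose zero mode acts on any
highest weight vector with $\alpha\che$-eigenvalue $j$ by the scalar
\[
\prod_{r=1}^{p_\alpha-1}\prod_{s=0}^{q_\alpha-1}(j+1-r+s\kappa_\alpha).
\]
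\end{Th}
(The $d_\alpha$ zeros of this polynomial in $j$ are found in \cite{AM95}. They
determine it up to a scalar, since its degree is at most $d_\alpha$.)

\begin{Pro}\label{Pro:restriction}
The homomorphism $V^{\kappa_\alpha-2}(\slt)\to H(L(k\Lam_0))$ sends $u$, and hence
$u_0$, to zero.
\end{Pro}
\begin{proof}
Suppose not. An alcove $A$ determines an alcove $\bar A$ of $\slt$, namely the unit
interval containing $(\alpha|A)$. Let $\lam'$ be the weight of $\slt$ with
$\bra\lam',\alpha\che\ket=2p_\alpha-1$. The image of $u$ generates a module with
simple quotient $L_{\bar A_0}(\lam')$. Hence the following statement holds for
$A=A_0$, with $\lam=\rho$.

\smallskip\noindent
$(*)_A$\quad There is $\lam\in P$ such that $\lam[\beta]>0$ for every integral
$\beta$ that is positive on $A$, and $L_{\bar A}(\lam')$ is a subquotient of
$H(L_A(\lam))$.
\smallskip

Move from a generic point of $A_0$ in the direction $\rho\che$. We meet the walls
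one at a time. Each belongs to a root $\beta=-\gamma+n\delta$ with
$\gamma\in\Delta_+$ and $n\geq1$, and we may take $f=e_\gamma t^{-n}$. Stop just
before the wall of $-\alpha+q_\alpha\delta$. We claim that $(*)_A$ implies
$(*)_{A'}$ at each step. Put $X=L_A(\lam)$, and let $\hat f$ be the mode of
$\hat e_\gamma$ corresponding to $f$.

If $\beta$ is integral, then $\gamma\neq\alpha$ and $\bar A'=\bar A$. By Lemma
\ref{Lem:wall}(1) we have $X=L_{A'}(s_\beta\lam)$. Since $s_\beta A=A'$, the weight
$s_\beta\lam$ satisfies $(*)_{A'}$.

If $\beta$ is not integral, we keep $\lam$. Lemma \ref{Lem:wall}(2) gives an exact
sequence
\begin{equation}\label{eq:ses}
0\to X\to X[f\inv]\to X'\to0,\qquad X'=L_{A'}(\lam),
\end{equation}
and so a long exact sequence of $\affs$-modules in cohomology. The operator $\hat f$
is the sum of $f$ and a locally nilpotent operator commuting with $f$. It is
therefore bijective on $H(X[f\inv])$ and locally nilpotent on $H(X')$. There are two
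cases.

If $\gamma\neq\alpha$, then $\hat f$ is homotopic to zero. Hence $H(X[f\inv])=0$ and
$H(X')\cong H(X)$, while $\bar A'=\bar A$.

If $\gamma=\alpha$, then $0<n<q_\alpha$. The $\affs$-module $H(X)$ is
$\beta$-generic: the root vector of $\beta$ is locally nilpotent on both factors of
$X\otimes\F_\m$, and the eigenvalues of $\beta\che$ lie in $n\kappa_\alpha+\Z$. So
$\hat f$ is injective on $H(X)$, and the connecting maps of \eqref{eq:ses} vanish.
It follows that $H(X[f\inv])=H(X)[\hat f\inv]$ and $H(X')=T_\beta H(X)$. Since
$T_\beta$ is exact, $H(X')$ has the subquotient
$T_\beta L_{\bar A}(\lam')=L_{\bar A'}(\lam')$. This proves the claim.

Thus $(*)_A$ holds for the last alcove, which has the integral wall
$\beta=-\alpha+q_\alpha\delta$. By Lemma \ref{Lem:wall}(1), $f$ is locally nilpotent
on $L_A(\lam)$. Then $\hat f$ is locally nilpotent on $H(L_A(\lam))$, and so on
$L_{\bar A}(\lam')$. But $\lam'[\beta]=1-p_\alpha<0$, which contradicts Lemma
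\ref{Lem:wall}(1) for $\slt$.
\end{proof}

\section{$W$-algebras and their highest weight modules}\label{sec:W}
We now take $\mathfrak a=\n$ and put $C=V^k(\g)\otimes\F_\n$. Let $\chi_\gamma=1$
for simple $\gamma$ and $\chi_\gamma=0$ otherwise. Set
$Q_\chi=\sum_\gamma\chi_\gamma\psi^*_{\gamma(0)}$ and $Q=Q_\n+Q_\chi$. By definition
$\W^k(\g)=H^0(C,Q)$.

Write $\wt_0$ for the conformal weight used so far, and $\hgt$ for the height of the
$\h$-weight. The conformal weight of $\W^k(\g)$ is induced by
\[
\wt=\wt_0-\hgt.
\]
Both $Q_\n$ and $Q_\chi$ preserve $\wt$. The first preserves $\hgt$, and the second
lowers it by one. For homogeneous $c$ we put $o(c)=c_{(\wt c-1)}$.

Let $C_-\subset C$ be the vertex subalgebra generated by the $\hat x$ with
$x\in\bb_-$ and the $\psi^*_\gamma$. We use the following facts from
\cite[\S15.2]{FBZ04}.
\begin{itemize}
\item These fields generate $C_-$ freely, and their modes together with the identity
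span a Lie superalgebra.
\item $C_-$ is stable under $Q_\n$ and $Q_\chi$. The operator $Q_\chi$ kills the
$\psi^*_\gamma$ and sends each $\hat x$ to a linear combination of them.
\item $H^i(C_-,Q_\chi)=0$ for $i\neq0$.
\item The inclusion $C_-\subset C$ is an isomorphism on $Q$-cohomology.
\end{itemize}
Thus $\W^k(\g)$ is the kernel of $Q$ on $C_-^0$. The latter is an affine vertex
algebra of $\bb_-$, and so it projects onto the Heisenberg vertex algebra of $\h$.
This gives the Miura map.

Let $S=\C[\h^*]$, and let $S_{\leq d}$ consist of the polynomials of degree at most
$d$. For $c\in\W^k(\g)$, let $\Upsilon(c)(\nu)$ be the eigenvalue of $o(c)$ on the
highest weight vector of the Fock module of weight $\nu+\kappa\rho\che-\rho$. If
$\wt c=d$, then $\Upsilon(c)\in S_{\leq d}$, and we let $\bar\Upsilon(c)$ be its
component of degree $d$. These maps induce the Harish-Chandra and Chevalley
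isomorphisms
\begin{equation}\label{eq:HC}
\Upsilon\colon\Zhu(\W^k(\g))\xrightarrow{\ \sim\ }S^W,\qquad
\bar\Upsilon\colon\W^k(\g)/C_2(\W^k(\g))\xrightarrow{\ \sim\ }S^W,
\end{equation}
see \cite[Ch.~15]{FBZ04} and \cite{Ara07,ACL19}. Let $\bM(\nu)$ be the Verma module
of $\W^k(\g)$ on whose highest weight vector $o(c)$ acts by $\Upsilon(c)(\nu)$, and
let $\bL(\nu)$ be its simple quotient. They depend only on $W\nu$. In the notation of
\cite{Ara15b}, $\bL(\nu)=\mathbf L_{\W}(\gamma_{\nu-\rho})$.

\begin{Th}[\cite{FF91}, {\cite[Appendix]{AFO18}}]\label{Th:FF}
Let $\kappa\neq0$, and let ${}^Lk$ be the level of ${}^L\g$ corresponding to
${}^L\kappa=1/(r\che\kappa)$. There is an isomorphism
$\W^k(\g)\cong\W^{{}^Lk}({}^L\g)$ that is compatible with the Miura maps. For
$\mu\in P$ and $\cmu\in P\che$ it identifies $\bL(\mu-\kappa\cmu)$ with the module
$\bL(\cmu-{}^L\kappa\mu)$ of $\W^{{}^Lk}({}^L\g)$.
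\end{Th}
The last sentence follows from the identification of Fock modules; see
\cite[\S3]{AF19}.

\begin{Th}[\cite{Ara07}]\label{Th:minus}
There is an exact functor from the category $\mathcal O$ of $\affg$ at level $k$ to
$\W^k(\g)$-modules that sends $M_{A_0}(\nu)$ to $\bM(\nu)$, and sends $L_{A_0}(\nu)$
to $\bL(\nu)$ or to zero. In particular, every simple subquotient of $\bM(\nu)$ is
$\bL(\nu'')$ for some simple subquotient $L_{A_0}(\nu'')$ of $M_{A_0}(\nu)$.
\end{Th}

\begin{Co}\label{Co:linkage}
If $\nu'\in\K$ and $\bL(\nu')$ is a subquotient of $\bM(\nu)$, then $\nu'\in W\nu$.
\end{Co}
\begin{proof}
Some $L_{A_0}(\nu'')$ with $\nu''\in W\nu'$ is a subquotient of $M_{A_0}(\nu)$. By
Lemma \ref{Lem:Kac}, $\nu''\in\K$, so this module has a regular dominant highest
weight. By the Kac--Kazhdan theorem \cite{KK79}, it occurs in no Verma module but
its own. Hence $\nu''=\nu$.
\end{proof}

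\section{A relation in Zhu's algebra}\label{sec:relation}
Let $\I=\bigoplus_j\I_j\subset\W^k(\g)$ consist of the classes of the degree zero
cocycles in $N\otimes\F_\n$. It is an ideal, graded by $\wt$. Put
\[
J_d=\sum_{j\leq d}S_{\leq d-j}\,\Upsilon(\I_j),\qquad J=\bigcup_dJ_d=S\,\Upsilon(\I).
\]
Let $\ZZ\subset\h^*$ be the zero set of $J$. The main result of this section is the
following.

\begin{Th}\label{Th:relation}
For a simple root $\alpha$, put
$F_\alpha(x)=\prod_{r=1}^{p_\alpha-1}\prod_{s=1}^{q_\alpha}(x-r+s\kappa_\alpha)$.
Then $F_\alpha(\alpha\che)\in J_{d_\alpha}$, where $d_\alpha=\deg F_\alpha$.
\end{Th}

We first extend $\Upsilon$ to all of $C$. Consider the alcove $A_*=\rho\che-A_0$ and
the module $M_\nu=M_{A_*}(\nu+\kappa\rho\che)$, with highest weight vector $v_\nu$.
The operator $e_\gamma t^n$ lowers $\wt$ by $n+\hgt\gamma$. It lies in $\affn_{A_*}$
exactly when this number is positive, or is zero with $\gamma$ negative. Hence
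$M_\nu$ has a compatible grading $\wt$ that is bounded below. We call its lowest
component the \emph{top}. The top is a Verma module for the zero modes of $\g$, and
it is free on $v_\nu$ over the copy of $U(\n)$ generated by the $o(e_\gamma)$,
$\gamma\in\Delta_+$.

Similarly, the top of $\F_\n$ is freely generated under the $o(\psi_\gamma)$ by
\[
\eta=\prod_{\gamma\in\Delta_+}\ \prod_{1\leq n<\hgt\gamma}\psi_{\gamma(-n)}\1,
\]
and $o(\psi^*_\gamma)\eta=0$. Put $v=v_\nu\otimes\eta$. The roots that are positive
on $A_0$ and negative on $A_*$ are the $-\gamma+n\delta$ with $1\leq n<\hgt\gamma$.
So the $\h$-weight of $\eta$ is the finite part of $\rho_{A_*}$ minus $\rho$, and
\begin{equation}\label{eq:weight}
v\text{ has $\h$-weight }\nu+\kappa\rho\che-\rho.
\end{equation}
In the top of $M_\nu\otimes\F_\n$, the vector $v$ spans its weight space, and every
other weight is greater by a sum of positive roots.

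Let $\ell$ be the linear form on this top determined by
\[
\ell(v)=1,\qquad \ell\circ o(\psi_\gamma)=0,\qquad
\ell\circ o(e_\gamma)=-\chi_\gamma\ell\qquad(\gamma\in\Delta_+).
\]
On the top, $Q$ acts as
\[
\sum(o(e_\gamma)+\chi_\gamma)\,o(\psi^*_\gamma)
-\tfrac12\sum c_{\gamma\gamma'}^{\gamma''}
o(\psi^*_\gamma)o(\psi^*_{\gamma'})o(\psi_{\gamma''}),
\]
and the three factors of each cubic term anticommute. Hence $Qv=0$ and
$\ell\circ Q=0$. Define
\[
\Phi\colon C\to S,\qquad\Phi(c)(\nu)=\ell(o(c)v).
\]
This is a polynomial in $\nu$ by the PBW theorem, and $\Phi(QC)=0$. The vector $v$ is
killed by $o(\hat x)$ for $x\in\n_-$. By \eqref{eq:weight}, the zero modes of $C_-^0$
therefore act on it as they do on the highest weight vector of the Fock module of
weight $\nu+\kappa\rho\che-\rho$. It follows that
\begin{equation}\label{eq:cocycle}
\Phi(c)=\Upsilon([c])\qquad\text{for every cocycle }c\in C^0.
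\end{equation}

Let $x\in C$ be even with $\wt x=m\in\Z$, let $c\in C$, and let $n\geq1$. On the top,
the Borcherds identity gives Zhu's formulas \cite[\S2.1]{Zhu96}
\[
\sum_{j\geq0}\binom mj o(x_{(j-n)}c)=\delta_{n,1}\,o(x)o(c),\qquad
\sum_{j\geq0}\binom{m-1}j o(x_{(j-1)}c)=o(c)o(x).
\]
Take for $x$ a root vector or Cartan element of $\g\subset V^k(\g)$, or the element
$\hat x$ attached to such a vector of $\bb_-$. Then either $\ell\circ o(x)=g\ell$ or
$o(x)v=gv$, with $g\in S_{\leq m}$. Indeed, $g$ is constant for a simple root vector,
has degree at most one for a Cartan element, and is zero otherwise. Consequently
\begin{equation}\label{eq:recursion}
\Phi(x_{(-n)}c)\in\delta_{n,1}\,S_{\leq\wt x}\,\Phi(c)
+\sum_{j\geq1}\C\,\Phi(x_{(j-n)}c).
\end{equation}

By Theorem \ref{Th:KW}, $N$ is generated by a finite-dimensional $\g$-module $E$
that is killed by $t\g[t]$ and on which $\wt_0$ is constant. Let $\mathbb V$ be the
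Weyl module induced from $E$, graded so that $\mathbb V\to N$ preserves $\wt$. Let
$D\subset\mathbb V\otimes\F_\n$ be the $C_-$-submodule generated by $E=E\otimes\1$.
The non-negative modes of the generators of $C_-$ preserve $E$. So, by the PBW
theorem, $D$ is freely generated from $E$ by their negative modes:
\begin{equation}\label{eq:D}
D\cong C_-\otimes E,\qquad D^0=E\oplus D',\quad
D'=\sum_{x\in\bb_-,\ n\geq1}\hat x_{(-n)}D^0.
\end{equation}
The generators have $\wt\geq1$ and $\hgt\leq0$. Hence on $D$ the grading $\wt$ is
bounded below and $\hgt$ is bounded above.

\begin{Lem}\label{Lem:lift}
For each $\wt$-homogeneous $y\in E$ there is a $Q$-cocycle in $y+D'$ of the same
weight.
\end{Lem}
\begin{proof}
We have $Q_\chi y=0$ and $Q_\n y=\sum_\gamma\psi^*_{\gamma(-1)}e_\gamma y\in D$. So
$D$ is stable under both differentials. Since $[Q_\chi,\,\cdot\,]$ preserves the span
of the negative modes of the generators, \eqref{eq:D} identifies $Q_\chi$ with
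$Q_\chi\otimes1$. Thus $H^1(D,Q_\chi)=0$.

Starting from $c_0=y$, we can therefore solve $Q_\chi c_{j+1}=-Q_\n c_j$
successively, with $c_j\in D^0$, $\wt c_j=\wt y$ and $\hgt c_j=\hgt y+j$. As heights
are bounded above, $c_j=0$ for large $j$, and $\sum_jc_j$ is a cocycle. On $E$ the
weight $\wt$ determines $\hgt$, so $c_j\in D'$ for $j\geq1$.
\end{proof}

\begin{Pro}\label{Pro:transfer}
If $a\in N$ and $\wt a=d$, then $\Phi(a)\in J_d$.
\end{Pro}
\begin{proof}
Compose $\Phi$ with the map $D\to N\otimes\F_\n$. We first show, by induction on $d$,
that $\Phi(c)\in J_d$ for every $c\in D^0$ of weight $d$. By Lemma \ref{Lem:lift}, we
may assume that $c$ is either a cocycle or of the form $\hat x_{(-n)}c'$. For a
cocycle use \eqref{eq:cocycle}. For $\hat x_{(-n)}c'$ use \eqref{eq:recursion}: the
vectors on its right-hand side lie in $D^0$ and have smaller weight.

In particular the proposition holds for $a\in E$. Since
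$N=U(t\inv\g[t\inv])E$, the general case follows from \eqref{eq:recursion} with
$x\in\g$, by induction on $\wt_0a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:relation}]
Let $\hat u_0$ be the image of $u_0$ in $V^k(\g)\otimes\F_\m$. By Proposition
\ref{Pro:restriction},
\[
\hat u_0=Q_\m y+\sum_ia_i\otimes b_i,\qquad a_i\in N,\quad b_i\in\F_\m.
\]
We may take the $a_i$ and $b_i$ homogeneous, and $y$ and each $a_i\otimes b_i$ of
$\h$-weight zero and conformal weight $d_\alpha$. Since $\hgt\alpha=1$, the vector
$\eta$ lies in $\F_\m$. We apply the zero mode of each term to
$v\in M_\nu\otimes\F_\m$. As before, $v$ spans the lowest $\h$-weight space of the
top.

The differential $Q_\m$ preserves $\wt$ and $\h$-weights and raises the degree. So
$Q_\m v=0$, and $o(Q_\m y)v=0$ because $o(y)v\in\C v$.

Next, $o(a_i\otimes b_i)v=o(a_i)v_\nu\otimes o(b_i)\eta$. This vanishes unless both
$a_i$ and $b_i$ have $\h$-weight zero. In that case it is a constant multiple of
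$\Phi(a_i)(\nu)v$, and $\wt a_i\leq d_\alpha$ because $\wt b_i=\wt_0b_i\geq0$.

Finally, $\hat e_{\alpha(0)}$ lowers $\wt$, and $\hat e_{-\alpha(1)}$ preserves $\wt$
and lowers the $\h$-weight. So $v$ is a highest weight vector for $\affs$. By
\eqref{eq:weight}, its $\alpha\che$-eigenvalue is
$\bra\nu,\alpha\che\ket+\kappa_\alpha-1$. Theorem \ref{Th:AM} gives
$o(\hat u_0)v=F_\alpha(\bra\nu,\alpha\che\ket)v$.

Thus $F_\alpha(\alpha\che)$ is a linear combination of polynomials $\Phi(a_i)$ with
$\wt a_i\leq d_\alpha$, and Proposition \ref{Pro:transfer} applies.
\end{proof}

We record one more consequence of Proposition \ref{Pro:transfer}.

\begin{Co}\label{Co:criterion}
Let $\nu\in\K$. Then $\nu\in\ZZ$ if and only if $L=L_{A_*}(\nu+\kappa\rho\che)$ is
an $L(k\Lam_0)$-module.
\end{Co}
\begin{proof}
No $\bra\nu,\gamma\che\ket$ with $\gamma\in\Delta$ is an integer. So the top of
$M_\nu$ is a simple Verma module, and it maps isomorphically onto the top of $L$. If
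$\mathfrak NL=0$, then $\Phi(N\otimes\F_\n)$ vanishes at $\nu$, and $\nu\in\ZZ$ by
\eqref{eq:cocycle}.

Conversely, let $\nu\in\ZZ$. For homogeneous $a\in N$, the coefficient of $v_\nu$ in
$a_{(n)}v_\nu$ is zero unless $a$ has $\h$-weight zero and $a_{(n)}=o(a)$. In that
case it equals $\Phi(a)(\nu)$, which is zero by Proposition \ref{Pro:transfer}. Let
$\affn^-$ be the subalgebra opposite to $\affn_{A_*}$. Since $\mathfrak N$ is stable
under $\ad\affg$, the space $\mathfrak NL$ is a submodule contained in
$\mathfrak Nv_\nu+\affn^-L$. It does not contain $v_\nu$, so it is zero.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
Put $V=\W^k(\g)/\I$. By \eqref{eq:HC},
\[
\Zhu(V)=S^W/\Upsilon(\I),\qquad V/C_2(V)=S^W/\bar\Upsilon(\I).
\]
By Zhu's theorem \cite{Zhu96}, $\bL(\nu)$ is a $V$-module if and only if
$\nu\in\ZZ$. We shall see that $V=\W_k(\g)$.

\begin{Th}\label{Th:upper}
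The vertex algebra $V$ is $C_2$-cofinite, $\Zhu(V)$ is a finite product of copies of
$\C$, and $\ZZ\subset\K$.
\end{Th}
\begin{proof}
Averaging over $W$ shows that $S^W/I$ embeds in $S/SI$ for every ideal $I$ of $S^W$.

Let $\alpha$ be a simple root. Taking components of degree $d_\alpha$ in Theorem
\ref{Th:relation} gives $(\alpha\che)^{d_\alpha}\in S\,\bar\Upsilon(\I)$. The simple
coroots generate $S$, so $V/C_2(V)$ is finite-dimensional.

The ideal $J$ is $W$-stable, so it contains both $F_\alpha(\alpha\che)$ and
$F_\alpha(-\alpha\che)$. The roots of $F_\alpha$ are simple. They are the elements of
$\K_\alpha=-\K_\alpha$ together with the negative integers $-1,\dots,1-p_\alpha$.
Taking the greatest common divisor, we obtain
\[
\prod_{\xi\in\K_\alpha}(\alpha\che-\xi)\in J.
\]
These relations for the simple roots show that $S/J$ is a finite product of copies
of $\C$, and hence so is its subalgebra $\Zhu(V)$. By $W$-invariance they hold for
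all roots, so $\ZZ\subset\K$ by Lemma \ref{Lem:Kac}.
\end{proof}

\begin{Th}\label{Th:rational}
Every $V$-module is completely reducible.
\end{Th}
\begin{proof}
First, a $V$-module generated by a highest weight vector, of weight $\nu$ say, is
simple. Otherwise the lowest component of a nonzero proper submodule would contain
an eigenvector of $\Zhu(V)$, of some weight $\nu'\in\ZZ\subset\K$. Its conformal
weight is greater than that of the generator, so $\nu'\notin W\nu$. This contradicts
Corollary \ref{Co:linkage}.

It suffices to treat a nonzero finitely generated module $M$. Since $V$ is
$C_2$-cofinite, $M$ is a direct sum of finite-dimensional generalized
$L_0$-eigenspaces $M_d$, with $d$ in finitely many sets $d_i+\Z_{\geq0}$
\cite{ABD04,Miy04}. The same is then true of the contragredient module $M'$.

Choose $M_d\neq0$ with $\operatorname{Re}d$ minimal. Both $M_d$ and $M'_d=M_d^*$ are
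modules over $\Zhu(V)$, so by Theorem \ref{Th:upper} they are spanned by
eigenvectors. Pick eigenvectors $y\in M_d$ and $y'\in M'_d$ with $y'(y)\neq0$. They
generate simple submodules $L\subset M$ and $L'\subset M'$. The annihilator $M_1$ of
$L'$ in $M$ is a maximal submodule that does not contain $y$. Hence $M=L\oplus M_1$.

The number $d$ is the lowest conformal weight of some $\bL(\nu)$ with $\nu\in\K$.
There are only finitely many such weights, and we conclude by induction on the sum
of the dimensions of the corresponding spaces $M_d$.
\end{proof}

\begin{Th}\label{Th:lower}
We have $V=\W_k(\g)$ and $\ZZ=\K$.
\end{Th}
\begin{proof}
Let $\mu\in P_\kappa$ and $\cmu\in P\che_\kappa$. By Corollary \ref{Co:criterion} and
\eqref{eq:flow}, we have $\mu-\kappa\cmu\in\ZZ$ if and only if $L_{\cmu-A_0}(\mu)$ is
an $L(k\Lam_0)$-module. The alcoves $\cmu-A_0$ and $A_0$ both lie in the convex set
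\[
\{x\in\h_{\mathbb R}\mid0<(\alpha|x)<q_\alpha\text{ for all }\alpha\in\Delta_+\},
\]
which meets no wall that is integral for $\mu$. Join them by a gallery inside this
set, and apply Lemma \ref{Lem:wall}(2) in both directions. We find that
\begin{equation}\label{eq:independent}
\mu-\kappa\cmu\in\ZZ\iff L_{A_0}(\mu)\text{ is an $L(k\Lam_0)$-module}.
\end{equation}
The right-hand side does not involve $\cmu$, and it holds for $\mu=\rho$. Thus
\begin{equation}\label{eq:row}
\rho-\kappa\cmu\in\ZZ\qquad\text{for all }\cmu\in P\che_\kappa.
\end{equation}
In particular $V\neq0$. As a module over itself, $V$ is completely reducible and is
generated by its one-dimensional lowest component. So it is simple, and
$V=\W_k(\g)$.

Everything proved so far applies also to $({}^L\g,{}^L\kappa)$. In that case
\eqref{eq:row} says that $\bL(\rho\che-{}^L\kappa\mu)$ is a module over
$\W_{{}^Lk}({}^L\g)$ for every $\mu\in P_\kappa$. By Theorem \ref{Th:FF}, this means
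that $\mu-\kappa\rho\che\in\ZZ$. Now \eqref{eq:independent} gives
$\mu-\kappa\cmu\in\ZZ$ for all $\mu\in P_\kappa$ and $\cmu\in P\che_\kappa$. Since
$\ZZ$ is $W$-stable, Lemma \ref{Lem:Kac} shows that $\K\subset\ZZ$. The reverse
inclusion is in Theorem \ref{Th:upper}.
\end{proof}

By Theorem \ref{Th:lower}, $\W_k(\g)=V$. It is $C_2$-cofinite by Theorem
\ref{Th:upper} and rational by Theorem \ref{Th:rational}. The proof of the latter
shows that every simple $V$-module is a highest weight module, so the simple modules
are the $\bL(\nu)$ with $\nu\in\ZZ=\K$. This proves Main Theorem. \qed

\end{document}
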